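\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\result}[2]{\begin{quote}\textbf{(#1)} \emph{#2}\end{quote}}

\title{Curved Momentum Space, Locality, and Relativity\\ without Maximal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the relativistic deformed kinematics whose interactions are local in a generalized space-time. The Lorentz transformation of each of two momenta is allowed to depend on both, and neither isotropy nor a geometry of momentum space is assumed. Near zero momentum, and exactly in the deformation, these kinematics are in one-to-one correspondence with the four-dimensional Lie algebras with a Lorentzian scalar product. The mass shells are necessarily the geodesic spheres of the left-invariant metric, whose curvature need not be constant, and $\kappa$-Poincaré is not the only isotropic case. Maximal symmetry reappears in processes with several interactions: a planar process is Lorentz invariant if and only if its dual graph has no $K_4$ minor or the curvature is constant.
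\end{abstract}

\section{Introduction}

The proposal of a curved momentum space is almost as old as quantum field theory. Born~\cite{Born} reached it from the symmetric role of positions and momenta, and Snyder~\cite{Snyder} used it to reconcile noncommuting coordinates with Lorentz invariance. The idea returned with doubly special relativity~\cite{AC08}, in which special relativity (SR) is replaced by a relativistic deformed kinematics (RDK). This consists of a dispersion relation, a nonlinear composition law of momenta, and Lorentz transformations compatible with both. The standard example comes from the $\kappa$-Poincaré Hopf algebra~\cite{MR}.

In Reference~\cite{RL}, the dispersion relation was defined by a distance in momentum space, and a nonlinear composition law was seen to make the locality of interactions observer dependent. In Reference~\cite{geom}, the whole kinematics was derived from the isometries of a maximally symmetric momentum space. In References~\cite{loc,thesis}, locality was recovered by means of generalized space-time coordinates, and this possibility was tied to the associativity of the composition law. Carmona, Cortés, and Relancio~\cite{CCR} then connected the two approaches, by recognizing the generalized coordinates as generators of translations in momentum space. For an isotropic kinematics on a maximally symmetric space, they were led to $\kappa$-Poincaré. Later developments~\cite{AGR,R22,R25} also start from maximal symmetry.

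One would like to know which of these geometric ingredients follow from locality and relativity, and which are extra hypotheses. The answer depends on how Lorentz transformations act on two momenta. In References~\cite{geom,CCR}, one of the two transforms as if it were alone. Reference~\cite{CCR} points out that each transformation could depend on both momenta, but does not pursue this. Such general transformations had been studied at first and second order in the deformation, with one preferred direction~\cite{CCM,second}, together with the ``golden rule'' that relates the dispersion relation to the composition law at first order~\cite{golden}. For several interactions, Gubitosi and Heefer~\cite{GH} constructed the $\kappa$-Poincaré boosts of diagrams without crossing lines in $1+1$ dimensions.

In this paper, we solve the problem for the general transformations, exactly and without isotropy. Every RDK turns out to determine a metric whose geodesic spheres are its mass shells, and every Lorentzian metric arises in this way. The kinematics compatible with locality are those of the Lie groups with a left-invariant metric, whatever their curvature. We then identify the planar processes that are Lorentz invariant in all these kinematics, and prove that each of the remaining ones forces the curvature to be constant.

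In Section~\ref{sec:inv}, we define an RDK. In Section~\ref{sec:geo}, we go from the kinematics to the geometry and back. In Section~\ref{sec:loc}, we impose locality, obtain the classification, and discuss examples and the propagation of massless particles. In Section~\ref{sec:proc}, we consider processes with several interactions. In Section~\ref{sec:comp}, we compare the resulting correspondence with the maximally symmetric one.

\section{Deformed Relativistic Invariance in the General Case}
\label{sec:inv}

Momentum space ${\cal M}$ is a neighborhood of the origin of $\mathbb{R}^4$. We write $k\cdot l=\eta_{\mu\nu}k^\mu l^\nu$, with $\eta={\rm diag}(1,-1,-1,-1)$, and $k^2=k\cdot k$. All functions are smooth, and all statements refer to sufficiently small momenta. No expansion in the scale of the deformation is truncated.

A kinematics is given by a composition law $\oplus$ and a dispersion relation $C(k)=m^2$, with
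\be
k\oplus 0=0\oplus k=k,\qquad C(k)=k^2+O(k^3).
\label{kin}
\ee
The Jacobian matrices of the composition law define two tetrads $e$, $\bar e$:
\be
D_1(p,q)=\frac{\partial(p\oplus q)}{\partial p},\quad
D_2(p,q)=\frac{\partial(p\oplus q)}{\partial q},\qquad
e(k)=D_2(k,0),\quad \bar e(k)=D_1(0,k).
\label{tetrads}
\ee

The kinematics is an RDK when the Lorentz algebra, with elements $\omega\in so(1,3)$, has two representations by vector fields,
\be
\delta k=J_\omega(k)=\omega k+O(k^2)\quad\text{on }{\cal M},\qquad
(\delta p,\delta q)=\big(J^L_\omega(p,q),J^R_\omega(p,q)\big)\quad\text{on }{\cal M}\times{\cal M},
\ee
which leave the conservation law and the dispersion relations invariant:
\begin{gather}
J_\omega(p\oplus q)=D_1J^L_\omega+D_2J^R_\omega,
\label{RP1}\\
dC(p)\,J^L_\omega=0,\qquad dC(q)\,J^R_\omega=0.
\label{RP2}
\end{gather}
The derivative of the last equation with respect to $q$ at $q=0$ gives $J^R_\omega(p,0)=0$. Equation~\eqref{RP1} then gives $J^L_\omega(p,0)=J_\omega(p)$, and similarly for $p=0$. A vanishing momentum can therefore be ignored, and $C$ is invariant under $J_\omega$. The representations used in Reference~\cite{CCR} have $J^L_\omega=J_\omega(p)$ or $J^R_\omega=J_\omega(q)$ for all $p$, $q$. We call them \emph{one-sided}.

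We identify kinematics related by a change of basis, that is, by a change of coordinates in ${\cal M}$ which fixes the origin and whose linear part is a Lorentz matrix. We also identify two dispersion functions when $dC\wedge d\tilde C=0$. They have the same mass shells, differ only in the number attached to each shell, and are not distinguished by Equation~\eqref{RP2}.

\section{Derivation of an RDK from an Arbitrary Momentum Space Geometry}
\label{sec:geo}

For a Lorentzian metric $g$ on ${\cal M}$, we work in a convex neighborhood of the origin~\cite{ONeill}. If $\gamma:[0,1]\to{\cal M}$ is the geodesic from $a$ to $b$, the squared distance is
\be
\sigma(a,b)=\int_0^1 g(\dot\gamma,\dot\gamma)\,dt,\qquad \sigma(k)\doteq\sigma(0,k).
\ee
By the Gauss lemma, $\frac12\,{\rm grad}\,\sigma(k)$ is the radial vector field, and its square is $\sigma(k)$.

\subsection{The Metric of a Relativistic Kinematics}
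\label{sec:metric}

Consider any RDK, and let $g$ be the metric for which the tetrad $e$ is orthonormal, $g(ev,ew)=v\cdot w$. Define $u(k)$ by $2u(k)\cdot v=dC(k)\,e(k)v$, and put
\be
Z=e\,u=\tfrac12\,{\rm grad}\,C,\qquad W=u^2=g(Z,Z).
\label{ZW}
\ee

We first show that $W$ is Lorentz invariant. Write $J^R_\omega(p,q)=\beta(p)q+O(q^2)$. The terms quadratic in $q$ in Equation~\eqref{RP2} give $q\cdot\beta(p)q=0$ for all $q$. By Equations~\eqref{RP1} and~\eqref{RP2}, the function
\be
C(p\oplus q)-C(p)=2u(p)\cdot q+O(q^2)
\ee
is invariant. The terms linear in $q$ in its variation give
\be
\big(du(p)\,J_\omega(p)\big)\cdot q+u(p)\cdot\beta(p)q=0.
\ee
This identity is linear in $q$, so we may set $q=u(p)$. The second term drops out, and $dW\,J_\omega=0$.

For $k\neq0$, the vectors $\omega k$ span a three-dimensional space. Since $J_\omega(k)=\omega k+O(k^2)$, the vectors $J_\omega(k)$ span at least three dimensions for small $k\neq0$, and hence the whole kernel of $dC(k)$. It follows that $dW=\lambda\,dC$ away from the origin, for some function $\lambda$. As $Z$ is a gradient,
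\be
\nabla_ZZ=\tfrac12\,{\rm grad}\,W=\lambda Z,
\ee
and the integral curves of $Z$ are reparametrized geodesics.

Moreover, $Z(k)=k+O(k^2)$, so the integral curve through a small $k\neq0$, followed backwards, stays in the convex neighborhood and tends to the origin. Write it as $\exp_k(sv)$. By the continuity of $\exp_k^{-1}$, the vector $sv$ tends to $\exp_k^{-1}(0)$, so the curve lies on the geodesic that joins $k$ to the origin. Thus $Z$ is radial:
\be
dC=\chi\,d\sigma\quad(k\neq0),
\label{radial}
\ee
where $\chi\to1$ at the origin by Equation~\eqref{kin}. Integrating along radial lines, one sees that $C$ and $\sigma$ vanish at the same points. We have obtained the following.

\result{I}{In any RDK, the mass shells are the geodesic spheres of the metric defined by the tetrad $e$, so that one can take $C=\sigma$.}

The identification of the mass with a distance, which is a definition in References~\cite{RL,geom,CCR}, is then a consequence of the relativity principle.

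\subsection{Construction of the Lorentz Transformations at the Two-Particle Level}
\label{sec:two}

We now start from any Lorentzian metric $g$, in normal coordinates with $g(0)=\eta$, so that $\sigma(k)=k^2$. We say that a composition law is \emph{adapted} to $g$ when
\be
\sigma(p,p\oplus q)=\sigma(q).
\label{adapted}
\ee
This holds if the translations $q\mapsto p\oplus q$ are isometries, but it is much weaker. For any orthonormal tetrad $e$ with $e(0)=1$, the law $p\oplus q=\exp_p(e(p)q)$ is adapted and has tetrad $e$. Geodesic laws of this kind appear in References~\cite{AGP,FR}.

We will replace the geodesic triangle with vertices $0$, $p$, $p\oplus q$ by a flat triangle with the same sides. The difficulty is to do this smoothly at null and collinear configurations, where the sides are not independent functions of the vertices. The construction has four steps.

\medskip\noindent\emph{The metric.} The Gauss lemma says that $h=g-\eta$ satisfies $h_{\mu\nu}(k)k^\nu=0$. The tensor
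\be
S_{\mu\alpha\nu\beta}=\partial_\alpha\partial_\beta h_{\mu\nu}+\partial_\mu\partial_\nu h_{\alpha\beta}-\partial_\alpha\partial_\nu h_{\mu\beta}-\partial_\mu\partial_\beta h_{\alpha\nu}
\ee
is antisymmetric in $\mu\alpha$ and in $\nu\beta$. With $E=k^\alpha\partial_\alpha$, the derivatives of $h_{\mu\nu}k^\nu=0$ give
\be
k^\alpha k^\beta\partial_\mu\partial_\nu h_{\alpha\beta}=2h_{\mu\nu},\qquad
k^\alpha k^\beta\partial_\alpha\partial_\nu h_{\mu\beta}=(1-E)h_{\mu\nu},
\ee
and therefore $k^\alpha k^\beta S_{\mu\alpha\nu\beta}=(E^2+E)h_{\mu\nu}$. Integrating along a ray, one gets
\be
h_{\mu\nu}(k)=k^\alpha k^\beta\int_0^1 s(1-s)\,S_{\mu\alpha\nu\beta}(sk)\,ds.
\ee
This is the radial gauge formula of linearized gravity, and here it is exact. Hence,
\be
g_k(v,v)=v^2+Q_k(k\wedge v,k\wedge v),
\label{gQ}
\ee
where $Q_k$ is a smooth symmetric form on bivectors. The usual expansion in normal coordinates relates $Q_0$ to the sectional curvature $K$ at the origin:
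\be
\rho(a,b)\doteq Q_0(a\wedge b,a\wedge b)=-\tfrac13K(a,b)\left[a^2b^2-(a\cdot b)^2\right].
\label{rho}
\ee

\medskip\noindent\emph{The distance.} Let $\gamma$ be the geodesic from $a$ to $b$, and $\ell=\gamma\wedge\dot\gamma$. The Euler--Lagrange equations of~\eqref{gQ} state that, for every vector $w$,
\be
g(\ddot\gamma,w)=2Q(\ell,w\wedge\dot\gamma)+\tfrac12(\partial_wQ)(\ell,\gamma\wedge\dot\gamma)-(\partial_{\dot\gamma}Q)(\ell,\gamma\wedge w).
\ee
Every term on the right contains $\ell$. Thus $\ddot\gamma=N\ell$, where the linear map $N$ is smooth in $(t,a,b)$ and vanishes for $a=b=0$. The equation $\dot\ell=\gamma\wedge N\ell$ is linear, so $\ell(t)=U(t)\ell(0)$, with $U$ smooth and $U=1$ for $a=b=0$. Integrating $\ddot\gamma=NU\ell(0)$, we find
\be
\dot\gamma(t)=b-a+M(t)\ell(0),\qquad \int_0^1M\,dt=0,
\ee
with $M$ smooth and $M=0$ for $a=b=0$. In particular, $\ell(0)=a\wedge b+a\wedge M(0)\ell(0)$. For small $a$, $b$, this can be solved for $\ell(0)$ as a smooth matrix, equal to $1$ at the origin, acting on $a\wedge b$. Substituting in
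\be
\sigma(a,b)=(b-a)^2+\int_0^1\left[(M\ell(0))^2+Q_\gamma(U\ell(0),U\ell(0))\right]dt,
\ee
we arrive at
\be
\sigma(a,b)=(b-a)^2+B_{a,b}(a\wedge b,a\wedge b),\qquad B_{0,0}=Q_0,
\label{sigmaB}
\ee
with $B$ smooth.

\medskip\noindent\emph{The first momentum.} Take a basis $\omega_1,\dots,\omega_6$ of $so(1,3)$. The numbers $f_I=b\cdot\omega_Ia$ are linear coordinates of $a\wedge b$, so the last term of Equation~\eqref{sigmaB} is $f^TBf$ for a smooth $6\times6$ matrix $B(a,b)$. For the Lorentz matrix $A=\exp(\sum_I\theta_I\omega_I)$, Taylor's formula gives
\be
(b-Aa)^2=(b-a)^2-2\left[\theta^Tf+\theta^TH(a,b,\theta)\,\theta\right],
\ee
where $H$ is smooth and bilinear in $a$, $b$. We now set $\theta=Yf$, with $Y$ an unknown $6\times6$ matrix, which is the device of Tougeron's implicit function theorem~\cite{Tougeron}. The equality $(b-Aa)^2=\sigma(a,b)$ holds provided that
\be
Y^T+Y^TH(a,b,Yf)\,Y=-\tfrac12B(a,b).
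\ee
At $a=b=0$ the left-hand side is just $Y^T$. The ordinary implicit function theorem then provides a smooth solution $Y(a,b)$. The resulting matrix $A$ is the identity whenever $a\wedge b=0$.

For an adapted law, we take $a=p$, $b=p\oplus q$, and define
\be
\pi_1=Ap,\qquad \pi_2=(p\oplus q)-Ap.
\ee
By construction and by Equation~\eqref{adapted},
\be
\pi_1+\pi_2=p\oplus q,\qquad \pi_1^2=\sigma(p),\qquad \pi_2^2=\sigma(q).
\label{flat}
\ee
The map $\Phi(p,q)=(\pi_1,\pi_2)$ fixes the points $(p,0)$ and $(0,q)$. Its differential at the origin is then the identity, and it is invertible near the origin.

\medskip\noindent\emph{The second momentum.} Put $y=\pi_2+q$ and $z=\pi_2-q$, so that $z\cdot y=0$. Using $(p,y)$ as coordinates, define the antisymmetric matrix
\be
\Omega_{\mu\nu}=\int_0^1s\left(\frac{\partial z_\mu}{\partial y^\nu}-\frac{\partial z_\nu}{\partial y^\mu}\right)(p,sy)\,ds.
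\ee
Since $y^\nu\partial z_\nu/\partial y^\mu=-z_\mu$, one has $\Omega y=\int_0^1\frac{d}{ds}[s\,z(p,sy)]\,ds=z$, and $\Omega=0$ for $p=0$. Therefore, $\pi_2=A'q$, where $A'=(1-\Omega)^{-1}(1+\Omega)$ is a Lorentz matrix. Altogether,
\be
p\oplus q=A(p,q)\,p+A'(p,q)\,q,\qquad A(p,0)=A'(0,q)=1.
\label{triangle}
\ee

\medskip
As in Reference~\cite{second}, a change of variables that mixes the two momenta can be used to define Lorentz transformations. For a Lorentz matrix $L$, we set
\be
k\mapsto Lk,\qquad (p,q)\mapsto\Phi^{-1}(L\pi_1,L\pi_2).
\label{boost}
\ee
These are representations of the Lorentz group, and Equation~\eqref{flat} shows that their generators satisfy Equations~\eqref{RP1} and~\eqref{RP2}.

\result{II}{Any Lorentzian metric, with any adapted composition law and $C=\sigma$, defines an RDK. In particular, every metric, with every orthonormal tetrad such that $e(0)=1$, comes from an RDK.}

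\section{Generalized Space-Time and Classification of the Local Kinematics}
\label{sec:loc}

The collision of two particles is described by the action of Reference~\cite{RL},
\be
S=\sum_\pm\sum_{i=1,2}\int_{\pm\tau>0}d\tau\left[x^\pm_i\dot p^\pm_i+{\cal N}^\pm_i\big(C(p^\pm_i)-(m^\pm_i)^2\big)\right]+\xi\left[p^+_1\oplus p^+_2-p^-_1\oplus p^-_2\right]_{\tau=0}.
\label{action}
\ee
The positions $x$ and the multiplier $\xi$ are row vectors, and the ${\cal N}$ enforce the dispersion relations. The worldlines of an incoming or outgoing pair with momenta $p$, $q$ end at $x_1=\xi D_1$ and $x_2=\xi D_2$, which in general are different points.

\subsection{Generalized Space-Time Coordinates}

Following References~\cite{loc,CCR}, consider the coordinates
\be
\tilde x_1=x_1\varphi(p)+x_2\varphi_{12}(q),\qquad \tilde x_2=x_2\varphi(q)+x_1\varphi_{21}(p),
\label{xtilde}
\ee
with $\varphi(0)=1$ and $\varphi_{12}(0)=\varphi_{21}(0)=0$. The kinematics is called \emph{local} when these matrices can be chosen so that
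\be
D_1\varphi(p)+D_2\varphi_{12}(q)=D_2\varphi(q)+D_1\varphi_{21}(p)=\varphi(p\oplus q).
\label{local}
\ee
The four worldlines then meet at $\tilde x=\xi\varphi(p\oplus q)$.

The relation of this condition with associativity is due to References~\cite{loc,thesis,CCR}; we include a short proof of the equivalence. Setting $p=0$ or $q=0$ in Equation~\eqref{local} gives $\varphi-\varphi_{12}=\bar e$ and $\varphi-\varphi_{21}=e$. The first equality becomes
\be
D_1\,e(p)=D_2\,\bar e(q).
\label{middle}
\ee
For a fixed vector $v$, let $F_t$ and $\bar F_t$ be the flows of $ev$ and $\bar ev$. By Equation~\eqref{middle}, $F_{1-t}(p)\oplus\bar F_t(q)$ is independent of $t$, so that
\be
F_1(p)\oplus q=p\oplus\bar F_1(q).
\ee
For $p=q=0$, this gives $F_1(0)=\bar F_1(0)\doteq k$. For $q=0$ and for $p=0$, it gives $F_1(p)=p\oplus k$ and $\bar F_1(q)=k\oplus q$. Hence $(p\oplus k)\oplus q=p\oplus(k\oplus q)$. Since $k=v+O(v^2)$ covers a neighborhood of the origin, the law is associative.

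Conversely, the derivatives of the associativity condition at a vanishing argument give Equation~\eqref{middle} and
\be
D_1\,\bar e(p)=\bar e(p\oplus q),\qquad D_2\,e(q)=e(p\oplus q).
\label{invtetrad}
\ee
Equation~\eqref{local} is then solved by the two choices of Reference~\cite{CCR},
\be
(\varphi,\varphi_{12},\varphi_{21})=(\bar e,\,0,\,\bar e-e)\qquad\text{or}\qquad(e,\,e-\bar e,\,0).
\label{choices}
\ee

A local kinematics is therefore the same as a Lie group law near the identity. We write $\ominus p$ for the inverse. The Lie bracket is given by
\be
(p\oplus q)-(q\oplus p)=[p,q]+\text{terms of third order}.
\label{bracket}
\ee
By the second Equation~\eqref{invtetrad}, the translations $q\mapsto p\oplus q$ preserve $e$. The metric of Section~\ref{sec:metric} is then the left-invariant metric with $g(0)=\eta$, and the group law is adapted to it. If the kinematics is relativistic, (I) fixes its mass shells. If the mass shells are those of $\sigma$, (II) makes it relativistic.

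Finally, Lie's theorems say that every Lie algebra has a group law, and that the isomorphisms of group laws near the identity correspond to those of their Lie algebras. Such an isomorphism is a change of basis exactly when it preserves $\eta$, and in that case it also preserves $\sigma$. This proves our main result.

\result{III}{A kinematics is local and relativistic if and only if $\oplus$ is a Lie group law and the mass shells are the geodesic spheres of its left-invariant metric. The local RDKs are in one-to-one correspondence with the four-dimensional real Lie algebras with a Lorentzian scalar product, up to isometric isomorphism.}

What is classified is the pair $(\oplus,C)$; we do not claim that the two-particle representation is unique. Note also that the crossing of worldlines holds for all observers. Extend Equation~\eqref{boost} to a canonical point transformation of the incoming pair and of the outgoing pair, with $\xi\mapsto\xi L^{-1}$ in normal coordinates. Each part of the action~\eqref{action} is invariant, so solutions are mapped to solutions, and Equation~\eqref{local} applies to all of them.

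\subsection{Local Kinematics beyond $\kappa$-Poincaré: The Quaternionic Example}

A simple family covered by (III) is
\be
(p\oplus q)^0=p^0+q^0,\qquad (p\oplus q)^i=p^i+\exp(-d_i\,p^0)\,q^i,
\ee
with arbitrary constants $d_1$, $d_2$, $d_3$. Its metric is $(dk^0)^2-\sum_i\exp(2d_ik^0)(dk^i)^2$. Up to a common sign, the sectional curvatures of the coordinate planes are $d_i^2$ and $d_id_j$. They coincide only when the $d_i$ are equal, which is the $\kappa$-Poincaré case (or SR).

New cases appear even if one asks for isotropy. A rotationally invariant bracket has the form
\be
[T_0,T_i]=c_1T_i,\qquad [T_i,T_j]=c_2\,\epsilon_{ijk}T_k,
\ee
and the Jacobi identity reduces to $c_1c_2=0$. Besides SR, there are then exactly two types of isotropic local RDK. The case $c_1\neq0$ is $\kappa$-Poincaré. The case $c_2\neq0$, which breaks parity, is the group $\mathbb{R}\times SU(2)$. It is realized by the product of the quaternions $\hat p=1+(p^0+p^1\mathbf{i}+p^2\mathbf{j}+p^3\mathbf{k})/\Lambda$:
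\be
(p\oplus q)^0=p^0+q^0+\frac{p^0q^0-\vec p\cdot\vec q}{\Lambda},\qquad
\overrightarrow{p\oplus q}=\vec p+\vec q+\frac{p^0\vec q+q^0\vec p+\vec p\times\vec q}{\Lambda}.
\label{quat}
\ee
Its momentum space is the product of a line and a sphere $S^3$ of radius $\Lambda$, whose curvature is not constant. The dispersion relation is
\be
C(p)=\Lambda^2\,{\rm Re}\,(\ln\hat p)^2=p^2+\frac{3p^0\vec p^{\;2}-(p^0)^3}{\Lambda}+O(\Lambda^{-2}).
\ee
As a check, this satisfies the first-order golden rules of References~\cite{CCM,second}, which already allow for a term $\vec p\times\vec q$. The law~\eqref{quat} is bilinear, isotropic, and associative, but it is missing from the list of such laws in Equation~(23) of Reference~\cite{loc}.

\subsection{Propagation of a Massless Particle}

A free particle obeys $\dot p=0$ and $\dot x={\cal N}dC(p)$. In the coordinates $\tilde x=x\,e(p)$, Equations~\eqref{ZW} and~\eqref{radial} give
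\be
\dot{\tilde x}^2=4{\cal N}^2W=4{\cal N}^2\chi^2\sigma(p),
\ee
which vanishes when $C(p)=0$. The same argument applies to $\tilde x=x\,\bar e(p)$, because $\bar e$ is the tetrad $e$ of the opposite law $q\oplus p$, which defines an RDK with the same $C$.

Massless particles thus move at an energy-independent speed for both choices in Equation~\eqref{choices}, in every local RDK. This was checked for $\kappa$-Poincaré in Reference~\cite{CCR}, and it was known when the dispersion relation is assumed to be a distance~\cite{RLib,R21}. Result (I) removes that assumption.

\section{Maximal Symmetry from Processes with Several Interactions}
\label{sec:proc}

From now on we fix a local RDK, with $C=\sigma$ and in normal coordinates.

\subsection{Planar Processes}

Consider a diagram drawn in the plane, with its external lines going to infinity. At each vertex, momenta are composed in the order in which the lines are drawn, as in Reference~\cite{GH}. Number the regions of the plane $0,1,\dots,n$. The solutions of the conservation laws are parametrized by one momentum $a_i$ for each region, with $a_0=0$, the line between regions $i$ and $j$ carrying
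\be
p_{ij}=\ominus a_i\oplus a_j,\qquad C(p_{ij})=\sigma(a_i,a_j).
\ee
Indeed, $a_i$ is the composition of the momenta crossed by a path from region $0$ to region $i$, and the conservation laws say that it does not depend on the path.

The \emph{dual graph} $\Gamma$ has the regions as nodes, with a link between two different regions when a line separates them. One may add links for other momenta $p_{ij}$ whose invariant mass should be observer independent, such as the total momentum. We therefore allow any finite connected simple graph $\Gamma$. The process is \emph{Lorentz invariant} when the Lorentz algebra is represented by vector fields
\be
\delta a_i=X_{\omega,i}(a_1,\dots,a_n)=\omega a_i+O(a^2),\qquad X_{\omega,0}=0,
\label{Xdef}
\ee
that preserve $\sigma(a_i,a_j)$ for every link. The conservation laws are then preserved automatically.

Recall that $\Gamma$ has a $K_4$ minor when it contains four disjoint connected sets of nodes with a link between any two of the sets. We treat the two possibilities in turn.

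\medskip\noindent\emph{Graphs without a $K_4$ minor.} The case of two nodes is trivial. With at least three nodes, $\Gamma$ can be completed, by adding links, to a graph obtained from triangles by recursively gluing two graphs along a link~\cite[Section~7.3]{Diestel}. Such a graph can be grown from any one of its links by repeatedly joining a new node to the two ends of an existing link. This is clear for a triangle. For two glued graphs, one first grows the piece that contains the starting link, and then the other piece from the common link.

Relabel the regions so that the starting link is $01$. We construct vectors $y_i(a)$ such that, on every link,
\be
y_j-y_i=A_{ij}\,p_{ij},
\label{flatgraph}
\ee
where $A_{ij}(a)$ is a smooth Lorentz matrix with $A_{ij}(0)=1$. The orientation of the link does not matter, since Equation~\eqref{triangle} applied to $p_{ij}\oplus p_{ji}=0$ gives $p_{ji}=-A'^{-1}Ap_{ij}$.

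We begin with $y_0=0$ and $y_1=a_1$. When a node $k$ is joined to the link $ij$, Equation~\eqref{triangle} gives $p_{ij}=p_{ik}\oplus p_{kj}=Ap_{ik}+A'p_{kj}$. We set
\be
y_k=y_i+A_{ij}A\,p_{ik},\qquad\text{so that}\qquad y_j-y_k=A_{ij}A'\,p_{kj},
\ee
and Equation~\eqref{flatgraph} holds on the two new links.

At the end, $y_i=a_i+O(a^2)$, so the $y_i$ can be used as coordinates, and $\sigma(a_i,a_j)=(y_j-y_i)^2$ on every link. The transformations $y_i\mapsto Ly_i$ make the process Lorentz invariant. The momentum $p_{01}=y_1$ transforms as that of a single particle.

\medskip\noindent\emph{Graphs with a $K_4$ minor.} Suppose that the vector fields~\eqref{Xdef} exist. Fix $\omega$, and let $X_i$ be the cubic part of $X_{\omega,i}$. By Equation~\eqref{sigmaB}, $\sigma(a,b)=(a-b)^2+\rho(a,b)$ up to fourth order, with no cubic term. The quartic part of the invariance condition is then
\be
2(a_i-a_j)\cdot(X_i-X_j)+\rho_\omega(a_i,a_j)=0
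\label{quartic}
\ee
on every link. Here $\rho_\omega$ is the variation of $\rho$ under the linear transformation $\omega$, and it is again a quadratic form in $a_i\wedge a_j$. Differentiating Equation~\eqref{quartic} with respect to a nonzero-labelled end of the link, at $a_i=a_j$, one finds that $X_i=X_j$ whenever $a_i=a_j$.

Since $\Gamma$ is connected, the four sets of the minor can be enlarged until they cover all the nodes. Label them $r=0,1,2,3$, with node $0$ in set $0$, and give all the nodes of set $r$ the same momentum $b_r$, where
\be
(b_0,b_1,b_2,b_3)=(0,\,a,\,b,\,a+b).
\ee
As each set is connected, its nodes share a common value $X_{(r)}$ of $X_i$. Equation~\eqref{quartic} then holds for the six pairs $r<s$. We add these six equations with weights $\lambda_r\lambda_s$, where $\lambda=(1,-1,-1,1)$. These weights are an equilibrium stress of the parallelogram, in the language of rigidity theory. Because $\sum_r\lambda_r=0$ and $\sum_r\lambda_rb_r=0$,
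\be
\sum_{r<s}\lambda_r\lambda_s\,(b_r-b_s)\cdot(X_{(r)}-X_{(s)})
=\sum_s\lambda_s\sum_r\lambda_r\,b_r\cdot X_{(r)}-\sum_r\lambda_rb_r\cdot\sum_s\lambda_sX_{(s)}=0.
\ee
What remains is
\be
0=\rho_\omega(a,b)-\rho_\omega(a,a+b)-\rho_\omega(b,a+b)=-\rho_\omega(a,b).
\ee

Thus $\rho$ is Lorentz invariant. The Lorentz group is transitive on timelike planes, so $K$ in Equation~\eqref{rho} takes a single value on them. As $\rho$ is a polynomial, $K$ takes that value on all nondegenerate planes at the origin. The translations are isometries, so the curvature is constant everywhere.

Conversely, for constant curvature the linear Lorentz transformations of normal coordinates are isometries. The map $a_i\mapsto La_i$ then preserves all distances, for any graph, which is the mechanism of References~\cite{geom,GH}. We conclude the following.

\result{IV}{In a local RDK, a planar process is Lorentz invariant if and only if its dual graph has no $K_4$ minor or momentum space has constant curvature. In both cases, the momentum of any one chosen link can be made to transform as that of a single particle.}

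The same class of graphs appears in a related flattening problem: its members are those whose Euclidean realizations can always be redrawn in a plane with the same lengths~\cite{BC}.

For a tree diagram, $\Gamma$ is a polygon with noncrossing diagonals, which has no $K_4$ minor. Every tree diagram is therefore Lorentz invariant in every local RDK. So is a single vertex with any number of particles, with a link added for its total momentum. On the other hand, the one-loop triangle diagram has $\Gamma=K_4$. The same graph describes a collision $p_1\oplus p_2=p_3\oplus p_4$ when both $s=C(p_1\oplus p_2)$ and $t=C(\ominus p_1\oplus p_3)$ are required to be invariant. Either variable can always be made observer independent, but both at once only for constant curvature.

One-sided representations also require constant curvature. If $J^L_\omega=J_\omega(p)$, then $p$ and $p\oplus q$ both move with $J_\omega$, while $\sigma(p,p\oplus q)=\sigma(q)$ is preserved. The $J_\omega$ are then Killing vectors, and $\rho$ is again Lorentz invariant. The other one-sided case follows by passing to the opposite law, whose metric is isometric to $g$ through $k\mapsto\ominus k$. This is why a kinematics such as~\eqref{quat} cannot appear in the construction of Reference~\cite{CCR}.

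\subsection{A Process with Crossing Lines}

In the simplest nonplanar diagram, a particle of momentum $p\oplus q$ splits into two, which recombine in the opposite order into $q\oplus p$. The total momentum is not conserved~\cite{Banburski}, and the usual $\kappa$-Poincaré boosts are inconsistent on this diagram~\cite{GH}. We ask whether there is any representation on $(p,q)$, with the standard linear part, that preserves the four masses.

Such a representation preserves
\be
\sigma(p\oplus q)-\sigma(q\oplus p)=2(p+q)\cdot[p,q]+\text{terms of fourth order},
\ee
so the cubic term is invariant under the linear Lorentz transformations. An invariant polynomial is also invariant under the complexified Lorentz group, which contains $-1$. The cubic term must therefore vanish. Its part quadratic in $p$ gives $p\cdot[p,q]=0$, which means that $r\cdot[p,q]$ is totally antisymmetric and that the metric is bi-invariant.

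Conversely, for a bi-invariant metric, conjugations are isometries that fix the origin. Then $\sigma(q\oplus p)=\sigma(p\oplus q)$, and the representation~\eqref{boost} preserves the four masses.

In four dimensions, total antisymmetry means that $r\cdot[p,q]=\epsilon(n,p,q,r)$ for a vector $n$. For timelike, spacelike, or null $n\neq0$, one obtains $\mathbb{R}\oplus su(2)$, $\mathbb{R}\oplus sl(2,\mathbb{R})$, or the Nappi--Witten algebra~\cite{NW}. None of these has constant curvature. Indeed, for a bi-invariant metric of constant curvature $K$ one has~\cite{ONeill}
\be
\tfrac14[p,q]^2=K\left[p^2q^2-(p\cdot q)^2\right].
\ee
Taking $p=n$ gives $K=0$, so all brackets would be null vectors. However, the brackets fill the hyperplane orthogonal to $n$, which contains non-null vectors.

\result{V}{In a local RDK, the crossed diagram is Lorentz invariant if and only if the metric is bi-invariant. SR is the only local RDK in which both the crossed diagram and the triangle diagram are Lorentz invariant.}

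\section{Complementarity of the Geometric and Locality Perspectives}
\label{sec:comp}

We can now separate the ingredients of the correspondence of Reference~\cite{CCR}. The relativity principle implies that the mass is a function of a distance in momentum space, but it does not restrict the metric. Locality is equivalent to the existence of a group of translations, which then preserve that metric and are generated by the generalized coordinates. Maximal symmetry is independent of these two requirements, and is selected by further ones:

\begin{center}
\begin{tabular}{ll}
\hline
Lorentz invariance required for & Allowed local kinematics\\
\hline
one vertex, or any planar process without a $K_4$ minor & all left-invariant metrics\\
any planar process with a $K_4$ minor & constant curvature\\
the crossed diagram & bi-invariant metrics\\
both of the previous two & SR\\
\hline
\end{tabular}
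\end{center}

The $\kappa$-Poincaré kinematics belongs to the second class, whose Lie algebras are studied in References~\cite{B1,B2}. The quaternionic kinematics belongs to the third.

These results have a definite scope. They are classical, they concern a neighborhood of zero momentum, and locality is understood in the sense of the coordinates~\eqref{xtilde}. We have not studied the global extension of the transformations~\eqref{boost}, nor general nonplanar diagrams.

In summary, the correspondence between locality and the geometry of momentum space extends from the maximally symmetric case to an equivalence between local relativistic kinematics and Lorentzian Lie algebras. Constant curvature is then the precise condition for the Lorentz invariance of the planar processes with a $K_4$ minor.

\end{document}
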